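\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rms}{rms}

\begin{document}

\title{Many-electron X-ray absorption spectra from a size-independent
number of recursions.\\
Application to self-consistent and separable core-hole potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The recursion method gives one-electron X-ray absorption near-edge
structure (XANES) without computing empty states. We extend this property to
the many-electron determinant spectrum, with valence shake-up to all orders.
The time correlation function is approximated by a small determinant times
the exponential of a random trace. Both factors follow from the occupied
orbitals and $2K+1$ one-electron recursions. We prove that the
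root-mean-square error of the normalized spectrum, uniformly in energy, is at
most $(6\eta+10\eta^2)/K$. Here $\eta$ is the smaller of three times the mean
number of shaken electrons and the ratio of relaxation energy to line width.
The number of electrons does not enter, and no band gap, weak coupling or
finite range of the potential is assumed. The rate $1/K$ is optimal among
methods that explore the empty states by recursions, and random vectors are
necessary. For separable potentials the same scheme needs only
$O(\log^2(1/\varepsilon))$ recursions for accuracy $\varepsilon$, in metals
as well as insulators. All results are analytical.
\end{abstract}

\section{Introduction}

Near-edge spectra are commonly calculated in a supercell in which one atom
carries a core hole. Large cells are needed, and their empty states are
expensive. Taillefumier, Cabaret, Flank and Mauri \cite{TCFM} avoided these
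states by combining projector augmented waves (PAW) \cite{Blochl} with the
recursion method \cite{Haydock}. One recursion, that is, repeated action of
the Hamiltonian on one starting vector, then gives the whole spectrum. The
scheme was later extended to ultrasoft pseudopotentials and $L_{2,3}$ edges
\cite{XSpectra}. Its transition amplitudes are one-electron matrix elements.

The core hole also excites the valence electrons. For a static potential this
is the problem of Mahan, Nozi\`eres and De Dominicis \cite{MND}, whose exact
amplitudes are determinants \cite{CN}. Evaluated with density functional
orbitals, they correct large errors of one-electron intensities at oxygen
$K$-edges \cite{Liang17}. There are two main ways to compute the resulting
spectrum. The first is to enumerate final configurations
\cite{Liang18,Liang19,Roy,An}. This requires empty states, and the number of
terms grows exponentially with the excitation order. High orders can matter:
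in lithium, about 19\% of the intensity computed in Ref.~\cite{Liang19}
involves two or more valence electron-hole pairs. The second way is to work
in real time \cite{CN,Knap,Bertsch}. All orders are then included, but all
$N$ occupied orbitals are propagated and a determinant of that size is
evaluated at every time. Park and Moon \cite{Park} have recently removed the
repeated determinants for potentials acting on a few orbitals, starting from
a full diagonalization. Shake-up can also be added approximately by a
cumulant convolution \cite{Kas,Cao}.

Here we show that the determinant spectrum of an arbitrary core-hole
potential can be obtained without empty states, from a number of recursions
that does not depend on $N$. To our knowledge no earlier method has this
guarantee. Section 2 constructs the scheme and proves its error bound
(Theorem~\ref{upper}). Section 3 applies the bound to self-consistent and to
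separable potentials, and then gives a solvable model which shows that the
rate of convergence is optimal (Theorem~\ref{lower}).

\section{Method}

\subsection{X-ray absorption cross section in the determinant model}

We set $\hbar=1$ and work at one $k$-point with $M$ basis functions, spin
included. Let $h_0$ and $h$ be the Hermitian pseudo-Hamiltonians without and
with the core hole. Let $P_0$ and $P$ project on their $N$ lowest eigenstates,
which are known from the self-consistent calculations, and let $Q=1-P$. The
zero of energy is chosen so that $hP\le0\le hQ$. The line width is $\gamma>0$,
and $W\ge\max(\|h\|,\gamma)$. We write $\|\cdot\|$, $\|\cdot\|_2$ and
$\|\cdot\|_1$ for the operator, Frobenius and trace norms. A contraction is a
matrix of operator norm at most one.

For norm-conserving pseudopotentials, the transition operator $\mathfrak O$
acting on the core state $\psi_i$ is represented by the vector \cite{TCFM}
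\begin{equation}
|\widetilde\varphi\rangle=\sum_n|\widetilde p_n\rangle
\langle\phi_n|\mathfrak O|\psi_i\rangle ,
\end{equation}
where $\widetilde p_n$ and $\phi_n$ are the projectors and partial waves of
the absorbing atom. In the determinant model, absorption adds an electron in
this orbital to the initial Fermi sea. Put
\begin{equation}
f_0=\|(1-P_0)\widetilde\varphi\|^2,\qquad
q=f_0^{-1/2}(1-P_0)\widetilde\varphi,\qquad
\Pi=P_0+|q\rangle\langle q| .
\end{equation}
The normalized state just after absorption is the Slater determinant $\Phi$
that fills the range of $\Pi$. The cross section is
$\sigma(\omega)=4\pi^2\alpha_0\,\omega f_0\,S(\omega-\omega_0)$, where
$\alpha_0$ is the fine structure constant, $\omega_0$ positions the edge, and
\begin{equation}
S(E)=\sum_\Psi|\langle\Psi|\Phi\rangle|^2\,
\frac{\gamma/\pi}{(E-E_\Psi)^2+\gamma^2}.
\end{equation}
The sum covers all determinants $\Psi$ of $N+1$ eigenstates of $h$, and
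$E_\Psi\ge0$ is the sum of their eigenvalues minus $\Tr hP$. By the
Cauchy--Binet formula this takes the known form \cite{CN}
\begin{equation}
S(E)=\frac1\pi\,\mathrm{Re}\int_0^\infty e^{iEt-\gamma t}G(t)\,dt,\qquad
G(t)=e^{it\Tr hP}\det\big(\Pi e^{-iht}\Pi\big),
\label{SG}
\end{equation}
the determinant being taken on the range of $\Pi$. We measure errors on the
normalized spectrum $\pi\gamma S(E)$, which lies between 0 and 1. The strength
of the shake-up is described by
\begin{equation}
\bar n=\Tr P_0Q,\qquad E_R=\Tr h(P_0-P),\qquad
\eta=\min(3\bar n,\;E_R/\gamma).
\label{eta}
\end{equation}
Thus $\bar n$ is the mean number of valence electrons excited by the sudden
core hole, and the relaxation energy $E_R$ is the mean energy that they
receive.

\subsection{Active orbitals}

We first select the orbitals that take the largest part in the shake-up. We
use either of the two choices
\begin{equation}
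w(E)=1,\quad\kappa=2,\qquad\text{or}\qquad w(E)=|E|,\quad\kappa=t .
\end{equation}
In both cases $|e^{-iEt}-1|\le\kappa\,w(E)$. Define the positive semidefinite
particle and hole matrices
\begin{equation}
\Gamma_p=P_0\,Qw(h)\,P_0,\qquad \Gamma_h=(1-\Pi)\,Pw(h)\,(1-\Pi).
\end{equation}
They have rank at most $N$. They require no empty state, since $Q=1-P$ and
$Q|h|=h-Ph$. Let $\lambda^p_j$ and $\lambda^h_j$ be their eigenvalues in
decreasing order, continued by zeros.

Fix an integer $K\ge1$. Let $J_p$ project on $q$ and the first $K$
eigenvectors of $\Gamma_p$, and let $J_h$ project on the first $K$
eigenvectors of $\Gamma_h$. Eigenvectors with zero eigenvalue are omitted.
We call these orbitals active, and set
\begin{equation}
Y=\Pi-J_p,\qquad \Lambda=\Pi+J_h,\qquad X=1-\Lambda .
\end{equation}
None of these projectors depends on time. What the active orbitals leave out
is measured by
\begin{equation}
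a=\kappa\lambda_{K+1},\qquad b=\kappa\sum_{j>K}\lambda_j,
\qquad\text{where }\lambda_j=\lambda_j^p+2\lambda_j^h .
\end{equation}
With $s=\kappa\sum_j\lambda_j$ we have $Ka+b\le s$, and therefore
\begin{equation}
a\le \frac sK,\qquad ab\le\frac{s^2}{4K}.
\label{ab}
\end{equation}
Moreover $\Tr\Gamma_p+\Tr\Gamma_h\le\Tr P_0Qw(h)+\Tr(1-P_0)Pw(h)$, term by
term. For $w=1$ both terms on the right equal $\bar n$. For $w=|E|$ their sum
is $E_R$. Hence
\begin{equation}
s\le6\bar n\quad(w=1),\qquad s\le2E_Rt\quad(w=|E|).
\label{s}
\end{equation}

We now split the propagator into a known unitary part and a part that
involves empty states,
\begin{equation}
e^{-iht}=U+\Delta,\qquad U=Pe^{-iht}+Q,\qquad\Delta=Q(e^{-iht}-1),
\end{equation}
and introduce the inactive blocks $R_p=Y\Delta Y$ and $R_h=X(U-1)X$. We can
write $R_p=H^\dagger mH$ with $H=w(h)^{1/2}QY$ and $\|m\|\le\kappa$. Since
$H^\dagger H=Y\Gamma_pY$, this gives $\|R_p\|\le\kappa\lambda^p_{K+1}$ and
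$\|R_p\|_1\le\kappa\sum_{j>K}\lambda^p_j$. The same argument applies to $R_h$
with $H=w(h)^{1/2}PX$. Thus
\begin{equation}
\|R_p\|+2\|R_h\|\le a,\qquad \|R_p\|_1+2\|R_h\|_1\le b .
\label{tails}
\end{equation}

\subsection{Reduction of the determinant}

Consider the blocks $A=\Lambda U\Lambda$, $B=XU\Lambda$ and $D=XUX=1+R_h$,
each regarded as a map between the corresponding subspaces. Unitarity of $U$
gives
\begin{equation}
U\begin{pmatrix}1&B^\dagger\\0&D^\dagger\end{pmatrix}
=\begin{pmatrix}A&0\\B&1\end{pmatrix},
\qquad\text{so}\qquad \det A=e^{-it\Tr hP}\,\overline{\det D}.
\label{jacobi}
\end{equation}
On the range of $\Lambda$ define
\begin{equation}
F=A^\dagger\big[\Pi(U+\Delta)\Pi+J_h\big].
\label{F}
\end{equation}
Both factors are contractions. By Eqs.~(\ref{SG}) and (\ref{jacobi}),
\begin{equation}
\det F=G\det D .
\label{FG}
\end{equation}
The bracket in Eq.~(\ref{F}) equals $A+Z+R_p$, where
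\begin{equation}
Z=\Pi\Delta J_p+J_p\Delta Y+J_h(1-U)\Lambda-\Pi UJ_h
\end{equation}
has rank at most $4K+2$. With $\Theta=1-A^\dagger A$ we obtain the exact
decomposition
\begin{equation}
F=F_0+R,\qquad F_0=1+A^\dagger Z,\qquad R=A^\dagger R_p-\Theta .
\end{equation}
The remainder $R$ is small. Indeed $\Theta=B^\dagger B$, while
$BB^\dagger=1-DD^\dagger\le-R_h-R_h^\dagger$. So $\|\Theta\|\le2\|R_h\|$ and
$\Tr\Theta\le2\|R_h\|_1$, and Eq.~(\ref{tails}) gives
\begin{equation}
\|R\|,\ \|\Theta\|\le a,\qquad \|R\|_1,\ \Tr\Theta\le b,\qquad
\|R\|_2^2,\ \Tr\Theta^2\le ab .
\label{R}
\end{equation}

Although $a$ decreases with $K$, the trace of $R$ need not be small, and it
must be kept. Draw $K$ independent vectors $\xi_1,\dots,\xi_K$ whose
components, in an orthonormal basis of the range of $\Lambda$, are independent
uniform phases \cite{phases}. The same vectors serve at all times. Our
approximation is
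\begin{equation}
\widehat G(t)=\chi\big(e^{C(t)}\det F_0\big),\qquad
C(t)=\frac1K\sum_{k=1}^K\langle\xi_k|F_0^\dagger R|\xi_k\rangle-\Tr R_h ,
\label{scheme}
\end{equation}
where $\chi(z)=z/\max(1,|z|)$ is the projection on the unit disk. We denote by
$\widehat S$ the spectrum obtained from Eq.~(\ref{SG}) with $\widehat G$ in
place of $G$.

In Eq.~(\ref{scheme}), $\Delta$ and $\Delta^\dagger$ act only on a basis of
the range of $J_p$ and on the vectors $Y\xi_k$. These are at most $2K+1$
vectors, all independent of time, and each requires one recursion. If
$P_0=P$, only $q$ contributes and $\widehat G=\langle q|e^{-iht}|q\rangle$,
which gives the one-electron spectrum of Ref.~\cite{TCFM}.

\subsection{Error bound}

The matrices $F$ and $F_0$ can be singular, for instance once the
photoelectron has left the atom. An expansion of $\log\det F$ is therefore
not available. The following estimate uses the adjoint in place of the
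inverse.

\begin{lemma}
Let $F=F_0+R$ be a square contraction and $x=\Tr(1-F^\dagger F)$. Then
\begin{equation}
\Big|\det F-\det F_0\,e^{\Tr F_0^\dagger R+\frac12\|R\|_2^2}\Big|
\le e^{(1-x)/2}\,\|R\|\Big(x+\|R\|_1+\tfrac13\|R\|_2^2\Big).
\label{lemma}
\end{equation}
\end{lemma}

\begin{proof}
For $0\le u\le1$ put $F_u=F_0+uR$,
$I(u)=\int_u^1\Tr F_v^\dagger R\,dv$ and $f(u)=e^{I(u)}\det F_u$. The left
side of Eq.~(\ref{lemma}) is $|f(1)-f(0)|$. With $\adj$ denoting the adjugate,
\[
f'(u)=e^{I(u)}\Tr\big[\big(\adj F_u-(\det F_u)F_u^\dagger\big)R\big].
\]
Let $\sigma_j$ be the singular values of $F_u$. The singular value
decomposition shows that $\adj F_u-(\det F_u)F_u^\dagger$ has singular values
$|1-\sigma_j^2|\prod_{i\ne j}\sigma_i$. Since
$2\,\mathrm{Re}\Tr F_v^\dagger R=\frac{d}{dv}\|F_v\|_2^2$, we also have
\[
|e^{I(u)}|=e^{(\|F\|_2^2-\|F_u\|_2^2)/2}=e^{-x/2}\prod_ie^{(1-\sigma_i^2)/2}.
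\]
For every $\sigma\ge0$ one has $\sigma e^{(1-\sigma^2)/2}\le1$ and
$e^{(1-\sigma^2)/2}\le e^{1/2}$. Using the first inequality for $i\ne j$ and
the second for $i=j$, we find
\[
|f'(u)|\le e^{(1-x)/2}\,\|R\|\,\|1-F_u^\dagger F_u\|_1 .
\]
Finally $F_u=F-(1-u)R$ and $F$ is a contraction, so
\[
\|1-F_u^\dagger F_u\|_1\le x+2(1-u)\|R\|_1+(1-u)^2\|R\|_2^2 .
\]
Integration over $u$ gives Eq.~(\ref{lemma}).
\end{proof}

We can now state the main result. The symbol $\rms$ denotes the root mean
square over the random phases.

\begin{theorem}\label{upper}
For all Hermitian $h_0$ and $h$, all $K\ge1$ and all $t\ge0$,
\begin{equation}
\rms|\widehat G(t)-G(t)|\le2a+5ab+2\sqrt{ab/K}.
\label{post}
\end{equation}
Choose $w=1$ if $3\bar n\le E_R/\gamma$ and $w=|E|$ otherwise. Then
\begin{equation}
\rms\Big[\sup_E\,\pi\gamma\,|\widehat S(E)-S(E)|\Big]
\le\frac{6\eta+10\eta^2}{K}.
\label{main}
\end{equation}
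\end{theorem}

\begin{proof}
Both $G$ and $\widehat G$ lie in the unit disk, so we may assume $2a+5ab<2$.
Then $a<1$ and $ab<\frac25(1-a)$. In particular $\|R_h\|<\frac12$, and $D$ is
invertible. We compare both $G$ and $\widehat G$ with
\[
G_*=\frac{\det F_0}{\det D}\,e^{\Tr F_0^\dagger R+\frac12\|R\|_2^2}.
\]

By Eq.~(\ref{jacobi}), $|\det D|^2=\det(1-\Theta)$. For $0\le\theta\le a$ we
have $-\log(1-\theta)\le\theta+\theta^2/[2(1-a)]$. Together with
Eq.~(\ref{R}) this gives
\[
|\det D|^{-1}\le\exp\Big(\frac{\Tr\Theta}2+\frac{ab}{4(1-a)}\Big)
\le\exp\Big(\frac{\Tr\Theta}2+\frac1{10}\Big).
\]
Equation (\ref{F}) implies $\|F\|_2\le\|A\|_2$, so $y=x-\Tr\Theta$ is
nonnegative. We divide Eq.~(\ref{lemma}) by $|\det D|$ and use
Eq.~(\ref{FG}), $ye^{-y/2}\le2/e$ and $ab\le\frac25$:
\begin{equation}
|G-G_*|\le e^{3/5}\,a\,e^{-y/2}\big(y+2b+\tfrac13ab\big)\le1.6\,a+3.7\,ab .
\label{GG}
\end{equation}

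Next, $\widehat G=\chi(G_*e^z)$ with
\[
z=\zeta-\tfrac12\|R\|_2^2+\Tr\big[\log(1+R_h)-R_h\big],
\]
where $\zeta$ is the random average in Eq.~(\ref{scheme}) minus
$\Tr F_0^\dagger R$. By the power series of the logarithm, the last term has
modulus at most $\|R_h\|_2^2/[2(1-\|R_h\|)]\le ab/4$. Thus
$|z|\le|\zeta|+\frac34ab$. The map $z\mapsto\chi(e^z)$ is the projection on
the left half-plane followed by the exponential, so it has Lipschitz constant
one. The same holds for $z\mapsto\chi(G_*e^z)$ and for $\chi$ itself. As
$\chi(G)=G$, we get
\[
|\widehat G-G|\le|z|+|G_*-G|\le|\zeta|+2a+5ab .
\]
For a random-phase vector and any matrix $T$, the number
$\langle\xi|T|\xi\rangle$ has mean $\Tr T$ and variance
$\sum_{i\ne j}|T_{ij}|^2\le\|T\|_2^2$. Since $\|F_0\|\le1+a<2$, we have
$\rms|\zeta|\le2\sqrt{ab/K}$. This proves Eq.~(\ref{post}).

By Eq.~(\ref{ab}), the right side of Eq.~(\ref{post}) is at most
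$(3s+\frac54s^2)/K$. Equation (\ref{SG}) and Minkowski's inequality then bound
the left side of Eq.~(\ref{main}) by
\begin{equation}
\int_0^\infty\gamma e^{-\gamma t}\rms|\widehat G-G|\,dt
\le\frac1K\int_0^\infty\gamma e^{-\gamma t}\big(3s+\tfrac54s^2\big)\,dt .
\label{integrate}
\end{equation}
By Eq.~(\ref{s}), $s\le2\eta$ for the first choice of $w$ and
$s\le2\eta\gamma t$ for the second. The last integral is at most
$6\eta+5\eta^2$ and $6\eta+10\eta^2$, respectively.
\end{proof}

Equation (\ref{main}) covers the worst distribution of the $\lambda_j$. In a
calculation one should choose $K$ from the sharper Eq.~(\ref{post}), since $a$
and $b$ are known before any recursion is run.

\subsection{Recursion method}

It remains to show that the length of the recursions is also independent of
$N$. We use the three-term Chebyshev recursion \cite{TalEzer}, which is linear
in its starting vector. For each of the $2K+1$ vectors $v$, put
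\begin{equation}
v_0=Qv,\qquad v_1=\bar hv_0,\qquad v_{j+1}=2\bar hv_j-v_{j-1},\qquad
\bar h=Q(2h/W-1),
\end{equation}
and store the $N+1$ components of $\Pi v_j$ for $j\le L+1$.

Let $L\ge12$ and $0\le t\le L/W$. The Chebyshev coefficients of $e^{-iEt}$ on
$[0,W]$ are bounded by $2|\mathrm J_j(Wt/2)|\le2(Wt/4)^j/j!$, where
$\mathrm J_j$ is a Bessel function. This is at most $2(e/4)^j$ for $j\ge L$.
The series $c_t(E)$ truncated at degree $L-1$ therefore has error at most
$\delta=7(e/4)^L$, and $\delta L\le1$. Define the polynomial of degree at most
$L+1$
\begin{equation}
p_t(E)=(1-\delta tE)\Big[1-iE\int_0^tc_{t'}(E)\,dt'\Big].
\end{equation}
The bracket differs from $e^{-iEt}$ by at most $\delta tE\le1$. Hence
$|p_t|\le1$ and $|p_t-e^{-iEt}|\le2\delta tE$ on $[0,W]$.

We replace $\Delta$ by $\Delta'=Q(p_t(h)-1)$, which changes $G$ into a
function $G_L$. The proof of Eq.~(\ref{post}) used only two properties of
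$\Delta$: that $U+\Delta$ is a contraction, and Eq.~(\ref{tails}). Both
persist if $\kappa=t$ is replaced by $(1+2\delta)t$; the choice $\kappa=2$ is
unaffected. So Eq.~(\ref{post}) bounds the distance of the computed function
from $G_L$. Contractions form a convex set and their adjugates are
contractions, so on this set the determinant has Lipschitz constant one in
trace norm. The factorization used for $R_p$ then gives
\[
|G_L-G|\le\|\Pi(\Delta'-\Delta)\Pi\|_1\le2\delta t\Tr\Pi Qh
\le2\delta L(1+\eta),
\]
because $\Tr\Pi Qh\le W+\min(W\bar n,E_R)\le W(1+\eta)$. If the time integral
is stopped at $L/W$, the bound (\ref{main}) becomes
\begin{equation}
(1+2\delta)^2\,\frac{6\eta+10\eta^2}{K}+2\delta L(1+\eta)+e^{-\gamma L/W}.
\end{equation}
An accuracy $\varepsilon\le\frac12$ is thus reached with
\begin{equation}
K=O\Big(1+\frac{\eta+\eta^2}\varepsilon\Big),\qquad
L=O\Big(\frac W\gamma\log\frac1\varepsilon+\log(1+\eta)\Big).
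\label{KL}
\end{equation}
The time grid introduces no dependence on $N$ either. The bounds hold at each
time, so they pass to any quadrature with positive weights, and the exact
function satisfies $|dG/dt|\le\Tr h(\Pi-P)\le W+E_R$.

The active orbitals cost $O(MN^2)$ operations and one application of $h$ to
the initial occupied orbitals. This is the order of one self-consistency step.
A recursion step costs one application of $h$ and $O(MN)$ operations for the
projections. Everything else takes place in the sum of the ranges of $\Pi$ and
$P$, which has dimension at most $2N+1$, contains the range of $\Lambda$ and is
invariant under $U$. The identity $\det(1+T_1T_2)=\det(1+T_2T_1)$ reduces
$\det F_0$ to size at most $4K+2$. Also,
$\Tr R_h=\sum_{j\le N}(e^{-i\epsilon_jt}-1)\langle\psi_j|X|\psi_j\rangle$ is a
sum over the occupied eigenpairs of $h$. For $K\le N$ one time point therefore
costs $O(KN(N+L))$ operations.

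\subsection{Comparison with other determinant approaches}

Let $M$ grow in proportion to $N$, with $W/\gamma$, $\eta$ and $\varepsilon$
fixed, and let one application of $h$ cost $O(N^2)$, as it does with nonlocal
projectors in reciprocal space. After its preparation, the present scheme
costs $O(N^2)$ per step. This is the scaling of the one-electron method
\cite{TCFM}. It differs from the existing many-electron methods as follows.

(i) Direct evaluation of Eq.~(\ref{SG}) needs $N+1$ propagations and $O(N^3)$
operations per step. We gain a factor of order $N/K$.
(ii) Configuration sums \cite{Liang18,Liang19,Roy,An} need empty states and
are truncated in excitation order. Liang and Prendergast \cite{Liang19}
observed that few singular values control the amplitudes, and bounded
individual minors by them. That observation is the closest precedent for our
active orbitals, which for $w=1$ are essentially corresponding orbitals
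\cite{Amos}. Theorem~\ref{upper} bounds the error of the whole spectrum and
does not require the singular values to decay quickly.
(iii) The recursion of Park and Moon \cite{Park} has a cost cubic in the
number of orbitals on which the potential acts. For a self-consistent
potential this number grows with the cell.

Combining an exactly treated subspace with random vectors to reach the rate
$1/K$ is the idea of the Hutch++ trace estimator \cite{Hutch}. It has been
extended to traces that depend on a parameter \cite{Matti} and to
log-determinants of positive definite matrices \cite{Cortinovis}. Random
orbitals are also used in time-dependent density functional theory \cite{Gao}.
These results do not cover Eq.~(\ref{SG}). The matrix $\Pi e^{-iht}\Pi$ need
not be normal or invertible, and its logarithm is not a function of $h$ that
one recursion could supply at all times. The reduction (\ref{F}) and the lemma,
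which is in the spirit of regularized determinants \cite{Simon}, remove these
obstacles.

\section{Applications}

\subsection{Self-consistent core-hole potentials}

The supercell enters Eq.~(\ref{main}) only through $\eta$. We now bound $\eta$
for a full core hole, including its Coulomb tail. Put $V=h-h_0$. Since $P_0$
minimizes the energy of $h_0$ among projectors of rank $N$,
\begin{equation}
E_R=\Tr h_0(P_0-P)+\Tr V(P_0-P)\le\Tr V(P_0-P).
\label{ER}
\end{equation}
Suppose that both Hamiltonians are self-consistent with $N$ valence electrons
and integer occupations, and let $\delta\rho$ be the density of $P-P_0$. Up to
a constant, which drops out of Eq.~(\ref{ER}),
\[
V=v_C*(\delta\rho-\rho_c)+V_{\rm nl}+\delta v_{xc}.
\]
Here $v_C$ is the periodic Coulomb kernel with zero mean, and $\rho_c$ is the
localized charge that generates the change of the local pseudopotential. The
operator $V_{\rm nl}$ is the finite-rank change of the nonlocal
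pseudopotential, and $\delta v_{xc}$ is the change of the exchange-correlation
potential. The Coulomb form $\mathcal C(\rho,\rho')=\int\rho\,(v_C*\rho')$ is
positive semidefinite, so
$\mathcal C(\rho_c-\delta\rho,\delta\rho)\le\frac14\mathcal C(\rho_c,\rho_c)$.
Using also $\|P_0-P\|\le1$, we obtain
\begin{equation}
E_R\le\tfrac14\mathcal C(\rho_c,\rho_c)+\|V_{\rm nl}\|_1
-\int\delta v_{xc}\,\delta\rho .
\end{equation}
The first two terms belong to the absorbing atom and stay bounded as the cell
is dilated. In Hartree theory, therefore, a single value of $K$ gives a
prescribed accuracy for all cell sizes, in metals and insulators alike. With
exchange and correlation the same holds whenever the last integral stays
bounded. If $h$ has a gap $E_g$ above its $N$th level, we may put the zero of
energy at that level, and $E_R\ge\Tr P_0Qh\ge E_g\bar n$. Then
$\eta\le3E_R/E_g$, and $K$ is independent of $\gamma$ as well.

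\subsection{Separable potentials}

Suppose that $V$ has rank $r$, as in the classical edge problem, and take
$w=|E|$. The eigenvalues $\lambda_j$ then decay rapidly, even without a gap.
The argument combines the displacement-rank technique \cite{BT} with a
rational function of Newman's type \cite{Newman}; a related argument is used
for impurity ground states in Ref.~\cite{BG}.

The quadratic form of $h_0$ is nonpositive on the intersection of the range of
$P$ with the kernel of $V$. This intersection has dimension at least $N-r$.
Hence the part $P_-$ of $P_0$ on which $h_0\le0$ differs from $P_0$ by rank at
most $r$. Regard $T=QP_-$ as a map from the range of $P_-$ to that of $Q$.
Then $hT-Th_0=QVP_-$ has rank at most $r$, and for $z>0$
\[
T-\frac{h-z}{h+z}\,T\,\frac{h_0+z}{h_0-z}
=-2z\,(h+z)^{-1}(hT-Th_0)(h_0-z)^{-1}.
\]
The subtracted matrix $T'$ again has $hT'-T'h_0$ of rank at most $r$, so this
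step can be repeated. The factors on the right of $T$ are contractions. We use
each of the shifts $z_j=\frac12W4^{-j}$, $0\le j<m$, exactly $m$ times. Up to a
matrix of rank $rm^2$, $T$ is then $\vartheta(h)$ times a contraction, where
\[
\vartheta(E)=\prod_{j=0}^{m-1}\Big(\frac{E-z_j}{E+z_j}\Big)^m .
\]
For $W4^{-m}\le E\le W$ some ratio $E/z_j$ lies in $[\frac12,2]$, so
$|\vartheta(E)|\le3^{-m}$. For smaller $E\ge0$ we have $|\vartheta(E)|\le1$.
Thus $E\,\vartheta(E)^2\le W4^{-m}$ on $[0,W]$, and $|h|^{1/2}QP_0$ lies within
$W^{1/2}2^{-m}$ of a matrix of rank at most $r(m^2+1)$. Reversing the signs of
$h$ and $h_0$ gives the same statement for $|h|^{1/2}P(1-P_0)$, and hence for
$|h|^{1/2}P(1-\Pi)$.

For $K\ge r(m^2+1)$ it follows that $a\le3Wt\,4^{-m}$, while $b\le2E_Rt$.
Integrating Eq.~(\ref{post}) as in Eq.~(\ref{integrate}), we find
\begin{equation}
\rms\Big[\sup_E\pi\gamma|\widehat S-S|\Big]\le
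\Big(\frac{6W}\gamma+\frac{60WE_R}{\gamma^2}\Big)4^{-m}
+\frac5\gamma\sqrt{\frac{WE_R}K}\;2^{-m}.
\end{equation}
Since $E_R\le\|V\|_1$ by Eq.~(\ref{ER}), it suffices to take
$K=O\big(r\log^2[(W+\|V\|_1)/(\gamma\varepsilon)]\big)$. The level spacing does
not appear, so the bound is unaffected by the orthogonality catastrophe of a
metal.

\subsection{Three-level centers and optimality}

Without additional structure, the rate $1/K$ cannot be improved. Consider any
algorithm that receives $h_0$, $q$, $W$, the occupied eigenpairs of $h$ and the
matrix $h\Pi$. Its only other access to $h$ is through at most $K$ recursions.
It may choose the starting vectors adaptively and at random. A recursion from
$v$ may have unlimited length, so that it returns $f(h)v$ for every function
$f$. The scheme of Section 2 is of this kind, with $2K+1$ recursions.

\begin{theorem}\label{lower}
Let $0<\eta\le1$ and $K\ge1$. For every such algorithm there is a system with
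$3\bar n=E_R/\gamma=\eta$ on which the mean absolute error of its estimate of
$\pi\gamma S(2\gamma)$ is at least $\eta/(1520K)$. If the algorithm is
deterministic, then for every $N\ge12K$ there is such a system with $N$
electrons on which the error is at least $\eta/80$.
\end{theorem}

The proof hides a projector of unknown rank among the empty states. Random
projectors were used for a query lower bound in Ref.~\cite{SW}.

\begin{proof}
Take the space $(\mathbb C^3\otimes\mathbb C^N)\oplus\mathbb Cq$, with $hq=0$
and $W=4\gamma$. For a projector $\Omega$ of rank $k$ on $\mathbb C^N$, let $h$
act on the first summand as
\[
h_+\otimes\Omega+h_-\otimes(1-\Omega),\qquad
h_\pm=\gamma\begin{pmatrix}-1&0&0\\0&2&\sqrt2\\0&\sqrt2&2\pm1\end{pmatrix}.
\]
Put $\nu=\eta/(3N)$, $u=(\sqrt{1-\nu},\sqrt\nu,0)$,
$P_0=|u\rangle\langle u|\otimes1$ and $h_0=-\gamma P_0$. The lower blocks of
$h_+$ and $h_-$ have eigenvalues $\gamma,4\gamma$ and $0,3\gamma$. So $P$ fills
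the first level, $\bar n=N\nu$ and $E_R=3N\nu\gamma$, as required. The data
given to the algorithm do not depend on $\Omega$. Moreover
$f(h)=f(h_+)\otimes\Omega+f(h_-)\otimes(1-\Omega)$ on the first summand, so a
recursion is determined by three products of $\Omega$ with a vector. We grant
the algorithm $3K$ such products.

Diagonalizing $\Omega$ gives $G=g_+^kg_-^{N-k}$, where, with
$z=e^{-i\gamma t}$,
\[
g_+=1-\nu+\nu\big(\tfrac23z^2+\tfrac13z^5\big),\qquad
g_-=1-\nu+\nu\big(\tfrac13z+\tfrac23z^4\big).
\]
Raising $k$ by one adds $(g_+-g_-)\sum_{j\ge0}\rho_jz^j$ to $G$. Here the
$\rho_j$ are probabilities and $\rho_0=(1-\nu)^{N-1}\ge\frac23$. A term $z^n$
contributes $\ell(n-2)$ to $\pi\gamma S(2\gamma)$, where $\ell(n)=1/(1+n^2)$.
Thus $(g_+-g_-)z^j$ contributes
\[
\nu\big[\tfrac23\ell(j)+\tfrac13\ell(j+3)-\tfrac13\ell(j-1)
-\tfrac23\ell(j+2)\big].
\]
This equals $\frac25\nu$ for $j=0$ and is at least $-\frac13\nu$ for $j\ge1$.
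The spectra for successive ranks therefore satisfy
\begin{equation}
\pi\gamma\,[S_{k+1}(2\gamma)-S_k(2\gamma)]
\ge\nu\big(\tfrac4{15}-\tfrac19\big)\ge\frac\eta{20N}.
\label{step}
\end{equation}

Run a deterministic algorithm on any $\Omega$. Its queries and their answers
span a subspace of dimension at most $6K$ that is invariant under $\Omega$. On
the orthogonal complement we may set $\Omega=0$ or $\Omega=1$ without changing
any answer. For $N\ge12K$ the two ranks differ by at least $N/2$. By
Eq.~(\ref{step}) the two spectra differ by at least $\eta/40$, which proves the
second assertion.

For the first assertion take $N=18K+1$. Let $k$ be $9K$ or $9K+1$ with equal
probability, and draw $\Omega$ from the unitarily invariant distribution of
that rank. Fix the random choices of the algorithm. We may assume that each
query $v$ is a unit vector orthogonal to all earlier queries and answers, since
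$\Omega$ is already known on their span. Almost surely $v$ and $\Omega v$ span
an invariant plane on which $\Omega$ has rank one. By unitary invariance,
conditionally on $j$ answers, the unexplored part of $\Omega$ is again
invariantly distributed, with rank $k-j$ in dimension $N-2j$.

The next answer has the form $\Omega v=\beta v+\sqrt{\beta(1-\beta)}\,v'$. The
unit vector $v'$ is uniform among unexplored directions orthogonal to $v$,
independently of $\beta$ and $k$. With $n=9K-j$, the number $\beta$ has
distribution $\mathrm{Beta}(n,n+1)$ for $k=9K$ and $\mathrm{Beta}(n+1,n)$ for
$k=9K+1$. The relative entropy of the first law with respect to the second is
the mean of $\log[(1-\beta)/\beta]$. It equals $\psi(n+1)-\psi(n)=1/n$, where
$\psi$ is the digamma function. By the chain rule, the two complete records of
answers have relative entropy
\[
\sum_{j=0}^{3K-1}\frac1{9K-j}\le\frac12 .
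\]
Pinsker's inequality bounds their total variation distance by $\frac12$. The
two distributions thus share a mass of at least $\frac12$. On this shared part
the errors for the two ranks add up to at least the difference in
Eq.~(\ref{step}). The average error is therefore at least
$\eta/(80N)\ge\eta/(1520K)$. This remains true after averaging over the random
choices of the algorithm, and so it holds for at least one $\Omega$.
\end{proof}

\section{Conclusion}

We have extended the recursion approach to XANES from one-electron amplitudes
to the full determinant spectrum. Only occupied states are computed, shake-up
is included to all orders, and at fixed $\eta$ and $W/\gamma$ neither the
number nor the length of the recursions grows with the supercell. For
$\eta\le1$, Theorems~\ref{upper} and~\ref{lower} show that the best worst-case
error attainable with $K\ge3$ recursions is $\eta/K$ up to absolute constants.

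The theorems concern the static core-hole model in exact arithmetic, so
plasmon satellites and multiplets are outside their scope. The error is
measured against the height of a single line carrying the total oscillator
strength, and weak features need a correspondingly smaller $\varepsilon$. We do
not claim that the dependence on $\eta$ is optimal when $\eta$ is large. No
numerical calculation is reported. The cell size beyond which the scheme is
faster than direct propagation depends on the material, and it can be assessed
from Eq.~(\ref{post}) with the occupied orbitals alone.

\end{document}
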